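\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amscd}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gm}{\mathbb G_m}
\newcommand{\bu}{\bullet}
\newcommand{\xra}{\xrightarrow}
\newcommand{\iso}{\xrightarrow{\sim}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\tB}{\widetilde B}
\newcommand{\tG}{\widetilde G}
\newcommand{\tM}{\widetilde M}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\epf}{\qed\medskip}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
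\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Duality of 1-motives]{A short proof of the duality of Albanese and Picard 1-motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We give a short proof of Ramachandran's theorem, conjectured by Lichtenbaum, that the Albanese and Picard 1-motives of a smooth simplicial scheme over a perfect field are dual. The isomorphism is the pull-back of extensions by $\gm$ along the Albanese map. The proof is integral in every characteristic and allows torsion in the lattice. It needs only the universal property of the generalized Albanese variety, and Serre's description of that variety becomes a corollary.
\end{abstract}

\maketitle

\section{Introduction}

Fix a perfect field $k$. The Albanese and Picard varieties of a smooth projective variety over $k$ are dual to each other. J.-P. Serre \cite{S2} extended this to the complement of a divisor. In Deligne's language, the generalized Albanese variety is dual to the 1-motive formed by the Picard variety and the boundary divisors algebraically equivalent to zero.

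Now let $X_\bu$ be the complement of a normal crossing divisor in a smooth projective simplicial scheme $X'_\bu$. N. Ramachandran attached to it an Albanese and a Picard 1-motive,
$$M_1(X_\bu)=[N\to G],\qquad M^1(X_\bu)=[R\to P],$$
and proved S. Lichtenbaum's conjecture that they are dual (\cite{R}, Theorem 5.1). This paper gives a simpler proof (Theorem \ref{duality}).

The idea is to keep all the components of the Albanese scheme. Without changing its dual, we enlarge $M_1(X_\bu)$ to a complex $[C\to\tG]$ which receives canonical maps $X_1\to C$ and $X_0\to\tG$. Let $T$ be the maximal torus of $\tG$. An extension $E$ of $\tG/T$ by $\gm$ pulls back to a line bundle on $X'_0$, and structures on this line bundle are just maps to the group $E$. A descent datum is a map $X'_1\to E$, which is locally constant by properness. A trivialization over $X_0$ is a map $X_0\to E$, which factors through the Albanese scheme by universality. The first remark identifies $P$, and the second identifies $R$ together with its map to $P$.

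The only earlier proof in this generality known to us is that of \cite{R}. It determines the structure of $P$ by a spectral sequence, and applies Serre's construction \cite{S2} to $X_0$ and $X_1$. Four lemmas then match pieces of the two weight filtrations. Finally $P$ is identified with an Ext sheaf, and two homomorphisms $R\to P$ are compared by going back into Serre's construction. We keep two of these steps: the comparison of the abelian parts (Lemma \ref{abelian}) and the map from the Ext sheaf, called $\psi$ in \cite{R} (Lemma \ref{group}). The spectral sequence, Serre's construction, the other three lemmas and the final comparison are no longer needed. From \cite{R} we assume only what is required to state the theorem.

For a single variety, the passage from a map into a $\gm$-extension to a divisor is due to Serre \cite{S2}, and was developed much further by H. Russell \cite{Ru}. They use it to construct a universal object. We use it in the other direction, to compute the dual of an object already known to be universal. Among related works, L. Barbieri-Viale and V. Srinivas \cite{BS} construct $M^1$ in characteristic zero, and S. Brochard \cite{Br} treats proper stacks. Both define the Albanese object as a dual. Barbieri-Viale and B. Kahn \cite{BK} construct dual Albanese and Picard complexes from Voevodsky's motives, after inverting the exponential characteristic.

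\subsection{Notations}\label{notations}
Groups and extensions are commutative and written additively. Sheaves are taken for the fppf topology. The letter $S$ denotes a variable $k$-scheme, and $Y_S=Y\times_kS$.

A \emph{large group} \cite{R} is a group scheme $H$, locally of finite type over $k$, whose neutral component $H^0$ is semiabelian. The dual of an abelian variety $J$ is $J^\vee$.

A line bundle is identified with its $\gm$-torsor of nowhere vanishing sections. These sections are called \emph{trivializations}.

Face maps are denoted by $\delta_i$. If $g$ maps a term of a simplicial scheme to a group, then $\delta g=\sum(-1)^i\,g\circ\delta_i$.

The objects in Theorem \ref{duality} are defined over $k$, and their formation commutes with passage to $\bar k$. The isomorphisms that we construct over $\bar k$ depend on no choice, so they are Galois equivariant and descend to $k$. \emph{In all constructions and proofs we therefore take $k$ algebraically closed.} Sheafification then does not change $k$-points.

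\section{Albanese schemes and duals}

\subsection{Classical results}
We use the following facts. Here $J$ is an abelian variety and $Y$ is a smooth scheme of finite type.\medskip

(A) (Serre \cite{S1}) There is a morphism $u:Y\to A_Y$ to a large group such that every morphism from $Y$ to a large group is $\tau u$ for a unique homomorphism $\tau$. The group $D_Y=A_Y/A_Y^0$ is free on the components of $Y$.

Indeed, for connected $Y$ let $a:Y\to\Alb(Y)$ be the universal pointed morphism to a semiabelian variety, and take $A_Y=\Alb(Y)\times\Z$ and $u=(a,1)$. In general take the direct sum over the components. This is the \emph{Albanese scheme} of \cite{R}.\medskip

(B) (Weil; \cite{Mi}, Theorem 3.1) A rational map from $Y$ to $J$ is defined everywhere.\medskip

(C) (Weil--Barsotti; \cite{O}, \S18) Forgetting the group law of an extension gives $\mathcal Ext^1(J,\gm)\iso J^\vee$.\medskip

(D) (The classical duality; \cite{G}, Theorems 2.1 and 3.3) If $Y$ is projective, then $\Pic_Y^{0,\red}$ is the abelian variety dual to the Albanese variety. Thus $g\mapsto g^*$ is an isomorphism
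$$\Mor(Y,J)/\{\text{locally constant maps}\}\iso\Hom(J^\vee,\Pic_Y).$$

(E) If $Y$ is projective and connected, then $\cO_{Y_S}$ has direct image $\cO_S$. Hence an $S$-morphism from $Y_S$ to a scheme affine over $S$ factors uniquely through $S$.

\subsection{The dual of a complex}\label{dual}
Let $K=[L\xra{v}H]$, with $L$ a finitely generated abelian group and $H$ a large group. Let $T$ be the maximal torus of $H$, and $\bar v:L\to H/T$ the induced map. A \emph{pair} $(E,\sigma)$ for $K$ over $S$ consists of an extension $E$ of $(H/T)_S$ by $\gm$ and a homomorphism $\sigma:L_S\to E$ lifting $\bar v$. Isomorphism classes of pairs form a group under Baer sum. A pair is trivial if and only if $\sigma=\theta\bar v$ for some splitting $\theta$ of $E$. Let $\cP(K)$ be the associated sheaf.

Pushing out $H$ along a character $\chi$ of $T$ gives an extension $E_\chi$ of $H/T$ by $\gm$, with a homomorphism $\tau_\chi:H\to E_\chi$. Conversely, let $E$ be an extension and $\tau:H\to E$ a homomorphism over $H/T$. The universal property of the push-out gives
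\begin{equation}\label{push}
(E,\tau)\cong(E_\chi,\tau_\chi),\qquad\chi=\tau|_T.
\end{equation}

\begin{definition}
The dual of $K$ is
$$K^*=[\Hom(T,\gm)\xra{s}\cP(K)],\qquad s(\chi)=(E_\chi,\tau_\chi v).$$
\end{definition}

If $H$ is connected, then $\cP(K)$ is an algebraic group, being an extension of $(H/T)^\vee$ by $\mathcal Hom(L,\gm)$. If also $L$ is torsion-free, so that $K$ is a 1-motive, then $\cP(K)$ is semiabelian and $K^*$ is Deligne's dual 1-motive (\cite{D}, 10.2.11).

\subsection{Torsion}
Let $M=[N\xra{\partial}G]$, with $N$ finitely generated and $G$ semiabelian. Its largest quotient which is a 1-motive is (cf. \cite{BRS})
$$M_\fr=[N/N_\tor\to G/\partial N_\tor].$$
The next lemma matters only when $N$ has torsion. It is a form of the duality between torsion and cotorsion (cf. \cite{BK}, \S1). We include a proof, since we do not invert the characteristic.

\begin{lemma}\label{torsion}
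Pull-back identifies $(M_\fr)^*$ with the subcomplex $[s^{-1}(W)\to W]$ of $M^*$, where $W=\cP(M)^{0,\red}$.
\end{lemma}

\pf Let $T$ be the maximal torus of $G$. Put $B=G/T$ and $F=\Ker(N_\tor\to B)$. Then $M_\fr$ has torus $T/\partial F$ and abelian part $B/\bar\partial N_\tor$. Consider
$$\epsilon:\cP(M)\to\mathcal Hom(F,\gm),\qquad(E,\sigma)\mapsto\sigma|_F.$$
If $\sigma|_F=0$, then $\sigma(N_\tor)$ maps isomorphically onto $\bar\partial N_\tor$. So pull-back is an equivalence from pairs for $M_\fr$ to pairs for $M$ with $\sigma|_F=0$, with inverse $E\mapsto E/\sigma(N_\tor)$. Thus $\cP(M_\fr)=\Ker\epsilon$. This group lies in $W$ because it is semiabelian, and contains $W$ because the target of $\epsilon$ is finite. Finally, $\epsilon s(\chi)=\chi\partial|_F$ vanishes exactly when $\chi$ is a character of $T/\partial F$. \epf

\section{The Albanese and Picard 1-motives}

We recall the definitions of \cite{R}, \S4, for $X_\bu\subset X'_\bu$ as in the introduction. Each $X_i$ is dense in $X'_i$, and the two have the same set of components.

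\subsection{The Picard 1-motive}\label{picard}
A line bundle on $X'_{\bu,S}$ is a line bundle $\cL$ on $X'_{0,S}$ with a \emph{descent datum}, that is, an isomorphism $\alpha:\delta_0^*\cL\iso\delta_1^*\cL$ such that $\delta_2^*\alpha\circ\delta_0^*\alpha=\delta_1^*\alpha$. The sheaf of isomorphism classes is the Picard scheme $\Pic_{X'_\bu}$. Its representability (\cite{R}, \cite{BS}) is presupposed by the definition below; we use nothing about its structure. A trivialization $t$ of $\cL$, over $X_0$ or over $X'_0$, is \emph{invariant} if $\alpha(\delta_0^*t)=\delta_1^*t$.

Let $R'$ be the group of divisors $r$ on $X'_0$, supported outside $X_0$, with $\delta_0^*r=\delta_1^*r$. For $r\in R'$ there is a unique descent datum $\alpha_r$ on $\cO(r)$ which makes the trivialization $1$ over $X_0$ invariant. This defines
$$h:R'\to\Pic_{X'_\bu},\qquad h(r)=(\cO(r),\alpha_r).$$
Conversely, an invariant trivialization $t$ of $(\cL,\alpha)$ over $X_0$ is a rational section on $X'_0$, and identifies $(\cL,t)$ with $(\cO(\dv t),1)$. Invariance gives
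\begin{equation}\label{divisor}
\dv t\in R',\qquad h(\dv t)\cong(\cL,\alpha).
\end{equation}

\begin{definition}
Put $P=\Pic^{0,\red}_{X'_\bu}$ and $R=h^{-1}(P)$. The Picard 1-motive is $M^1(X_\bu)=[R\xra{h}P]$.
\end{definition}

We also need the abelian variety
$$Q=\Ker(\delta_0^*-\delta_1^*:\Pic_{X'_0}\to\Pic_{X'_1})^{0,\red}.$$
Let $P^+\subset\Pic_{X'_\bu}$ be the inverse image of $Q$ under $(\cL,\alpha)\mapsto\cL$, and put $R^+=h^{-1}(P^+)$. Being smooth and connected, $P$ maps into $Q$. Therefore
\begin{equation}\label{plus}
P=(P^+)^{0,\red}.
\end{equation}

\subsection{The Albanese 1-motive}
Write $u_i:X_i\to A_i$ for the universal morphism of $X_i$, and put $D_i=A_i/A_i^0$. The alternating sums $d$ of the face maps make $A_\bu$, $A^0_\bu$ and $D_\bu$ into complexes, and $du_1=\delta u_0$. Put
$$C=D_1/dD_2,\qquad\tG=A_0/dA_1^0.$$
The map $d:A_1\to A_0$ induces $\partial:C\to\tG$. The neutral component of $\tG$ is $G=A_0^0/dA_1^0$, and $\tG/G=D_0$. Hence $N=\partial^{-1}(G)$ is the group $H_1(D_\bu)$, and $\partial:N\to G$ is the connecting homomorphism.

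\begin{definition}
The Albanese 1-motive is the subcomplex $M_1(X_\bu)=[N\xra{\partial}G]$ of $\tM=[C\xra{\partial}\tG]$.
\end{definition}

\begin{lemma}\label{enlarge}
Restriction is an isomorphism $\tM^*\iso M_1(X_\bu)^*$.
\end{lemma}

\pf The quotient of $\tM$ by $M_1(X_\bu)$ is $[dD_1\hookrightarrow D_0]$. The group $D_0/dD_1$ is free, as it is $H_0$ of a graph. So the quotient is a direct sum of copies of $[\Z\xra{1}\Z]$ and $[0\to\Z]$. Lifting a generator of each, to $C$ and to $\tG(k)$ respectively, splits it off from $\tM$. These two complexes have dual zero, since their pairs are locally trivial. \epf

\section{The duality theorem}

\begin{theorem}\label{duality}
{\rm (Lichtenbaum's conjecture; Ramachandran)} Over any perfect field there are isomorphisms, natural in $(X'_\bu,X_\bu)$,

{\rm (a)} $M_1(X_\bu)^*\iso[R^+\xra{h}P^+]$;

{\rm (b)} $(M_1(X_\bu)_\fr)^*\iso[R\xra{h}P]=M^1(X_\bu)$.

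\noindent If $N$ is torsion-free, they coincide and give $M_1(X_\bu)^*\iso M^1(X_\bu)$.
\end{theorem}

\begin{remark}
If $N$ has torsion, the dual of $M_1(X_\bu)$ can mean two things, which are not distinguished in \cite{R}. One may apply Deligne's formula as it stands, or first pass to the associated 1-motive. Parts (a) and (b) treat the two readings. Example \ref{sign} shows that they differ.
\end{remark}

We first construct the map, and then show in three lemmas that it is an isomorphism.

\subsection{Construction}
Let $T$ be the maximal torus of $G$. Put $B=G/T$ and $\tB=\tG/T$. Let $u:X_0\to\tG$ be induced by $u_0$. By (B), its projection to $\tB$ extends to a morphism
$$f:X'_0\to\tB.$$
Let $c:X'_1\to C$ send each component to its class. Then
\begin{equation}\label{cocycle}
\delta u=\partial c\ \text{ on }X_1,\qquad\delta f=\bar\partial c\ \text{ on }X'_1,\qquad\delta c=0\ \text{ on }X'_2.
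\end{equation}
The outer relations hold by definition, and the middle one follows from the first by density.

Let $E$ be an extension of $\tB_S$ by $\gm$, and consider the line bundle $f^*E$ on $X'_{0,S}$. Its local trivializations are the local lifts of $f$ to $E$. An isomorphism $\alpha:\delta_0^*f^*E\to\delta_1^*f^*E$ is $\gm$-equivariant, so $a=e-\alpha(e)$ does not depend on the local trivialization $e$. Thus $\alpha$ amounts to a lift $a$ of $\delta f$, and composition of isomorphisms becomes addition. This gives a dictionary:\medskip

(i) \emph{a descent datum on $f^*E$ is a lift $a:X'_{1,S}\to E$ of $\delta f$ with $\delta a=0$;}

(ii) \emph{an invariant trivialization is a lift $t$ of $f$ with $\delta t=a$.}\medskip

If $(E,\sigma)$ is a pair for $\tM$, then $a=\sigma c$ is a descent datum by \eqref{cocycle}. Baer sums pull back to tensor products, so we obtain a homomorphism
$$\varphi:\cP(\tM)\to\Pic_{X'_\bu},\qquad(E,\sigma)\mapsto(f^*E,\sigma c).$$
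For a character $\chi$ of $T$, the map $\tau_\chi u:X_0\to E_\chi$ lifts $f$ and satisfies $\delta(\tau_\chi u)=\tau_\chi\partial c$. So it is an invariant trivialization of $\varphi s(\chi)$ over $X_0$. Put
$$\rho(\chi)=\dv(\tau_\chi u).$$
Adding characters tensors these trivializations, so $\rho$ is a homomorphism. By \eqref{divisor} it takes values in $R'$ and satisfies $h\rho=\varphi s$. We have thus defined a morphism of complexes
\begin{equation}\label{map}
(\rho,\varphi):\tM^*\longrightarrow[R'\xra{h}\Pic_{X'_\bu}].
\end{equation}

\subsection{Proof of the theorem}

\begin{lemma}\label{abelian}
The map $f^*:\mathcal Ext^1(\tB,\gm)\to\Pic_{X'_0}$ is an isomorphism onto $Q$.
\end{lemma}

\pf Choose a splitting $\tB=B\times D_0$, and let $g:X'_0\to B$ be the first component of $f$. Since $D_0$ is free, (C) identifies our map with $g^*:B^\vee\to\Pic_{X'_0}$. For every abelian variety $J$, facts (A), (B) and (D) give
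$$\Hom(A_i^0,J)=\Mor(X'_i,J)/\{\text{locally constant maps}\}=\Hom(J^\vee,\Pic_{X'_i}),$$
compatibly with the face maps. Taking the kernel of the differential from $i=0$ to $i=1$, we get a bijection
$$\Hom(B,J)=\Hom(G,J)\iso\Hom(J^\vee,Q),\qquad b\mapsto(bg)^*=g^*\circ b^\vee.$$
By Yoneda's lemma for abelian varieties, $g^*$ is an isomorphism $B^\vee\iso Q$. \epf

\begin{lemma}\label{group}
The map $\varphi$ is an isomorphism onto $P^+$. Moreover, an invariant trivialization of $\varphi(E,\sigma)$ over all of $X'_{0,S}$ is, locally on $S$, of the form $\theta f$ for a splitting $\theta$ of $E$.
\end{lemma}

\pf We work locally on $S$. By Lemma \ref{abelian}, $\varphi$ maps into $P^+$, and every section of $P^+$ has the form $(f^*E,a)$. The map $a$ lifts $\bar\partial c$, so it sends each component of $X'_1$ into one fibre of $E$. That fibre is affine over $S$. By (E), $a$ is given by one point of $E(S)$ for each component, that is, by a homomorphism $D_1\to E(S)$. The condition $\delta a=0$ says that this homomorphism kills $dD_2$. Hence $a=\sigma c$ for a pair $(E,\sigma)$, and $\varphi$ is onto $P^+$.

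Let $t$ be an invariant trivialization of $\varphi(E,\sigma)$ over $X'_{0,S}$. By Lemma \ref{abelian}, $E$ has a splitting $\theta$. By (E), the map $t-\theta f:X'_{0,S}\to\gm$ is given by a character of $D_0=\tB/B$ over $S$. Adding this character to $\theta$, we get $t=\theta f$. Then $\sigma c=\delta t=\theta\bar\partial c$. The values of $c$ generate $C$, so $\sigma=\theta\bar\partial$ and the pair is trivial. Thus $\varphi$ is injective. \epf

\begin{lemma}\label{lattice}
The map $\rho$ is an isomorphism onto $R^+$.
\end{lemma}

\pf Its image lies in $R^+$, since $h\rho=\varphi s$. Let $r\in R^+$. By Lemma \ref{group}, $h(r)\cong\varphi(E,\sigma)$ for a pair over $k$. The section $1$ of $\cO(r)$ becomes a lift $t:X_0\to E$ of $f$, with $\delta t=\sigma c$ and $\dv t=r$.

Now $E$ is itself a large group. By (A), $t=\tau u_0$ for a homomorphism $\tau:A_0\to E$, and $\tau$ lies over $\tB$ by uniqueness. The map $\tau du_1=\delta t$ is locally constant, so uniqueness also shows that $\tau d$ factors through $D_1$. Hence $\tau$ kills $dA_1^0$, and is a homomorphism $\tG\to E$ over $\tB$. By \eqref{push} it is some $\tau_\chi$. Therefore $r=\dv(\tau_\chi u)=\rho(\chi)$.

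If $\rho(\chi)=0$, then $\tau_\chi u$ extends to an invariant trivialization over $X'_0$. By Lemma \ref{group} it equals $\theta f$. By uniqueness in (A), $\tau_\chi$ is the composite $\tG\to\tB\xra{\theta}E_\chi$. So $\chi=\tau_\chi|_T=0$. \epf

\noindent{\bf Proof of Theorem \ref{duality}.} By Lemmas \ref{group} and \ref{lattice}, the morphism \eqref{map} is an isomorphism onto $[R^+\to P^+]$. With Lemma \ref{enlarge} this gives (a). Part (b) follows from (a) by Lemma \ref{torsion} and \eqref{plus}. The isomorphisms are built from the maps $u$, $f$ and $c$, which involve no choice and commute with morphisms of $(X'_\bu,X_\bu)$. So they are natural, and they descend to any perfect base field as explained in \S\ref{notations}. \epf

\begin{corollary}
The 1-motive $M^1(X_\bu)$ does not depend on the compactification, and is contravariant in $X_\bu$.
\end{corollary}

\pf The complex $M_1(X_\bu)$ is a covariant functor of $X_\bu$ alone. \epf

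\section{Special cases}

\begin{corollary}
{\rm (Serre \cite{S2})} Let $Y$ be the complement of a divisor in a smooth projective variety $Y'$. Let $R$ be the group of divisors on $Y'$ which are supported outside $Y$ and algebraically equivalent to zero. Then $A_Y^0$ is dual to $[R\to\Pic_{Y'}^{0,\red}]$.
\end{corollary}

\pf The proof above did not use normal crossings. Apply it to the constant simplicial scheme $Y$, for which $N=0$ and $G=A_Y^0$. \epf

\begin{example}\label{sign}
Suppose that the characteristic is not $2$. Let $X_\bu\subset X'_\bu$ be the nerve of the action of $\{\pm1\}$ on $\gm\subset\mathbb P^1$ by $x\mapsto\pm x$. Then
$$M_1(X_\bu)=[\{\pm1\}\hookrightarrow\gm],\qquad M_1(X_\bu)_\fr=[0\to\gm/\{\pm1\}].$$
Here $Q=0$, and $P^+=\mu_2$ consists of the two linearizations of $\cO$. The group $R^+\cong\Z$ is generated by $\dv x$, which $h$ sends to the nontrivial linearization. So the complexes in (a) and (b) are $[\Z\twoheadrightarrow\mu_2]$ and $[2\Z\to0]$.

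Our $R$ is the group defined in \cite{R}, \S4.1, and in \cite{BS}. A second description offered in \cite{R}, \S4.1, asks only for algebraic equivalence to zero on $X'_0$. In this example it gives $R^+$, which $h$ does not map into $P$. So the first definition is the one to use.
\end{example}

\begin{thebibliography}{BRS}

\bibitem[BK]{BK} L. Barbieri-Viale and B. Kahn, \emph{On the derived category of 1-motives}, Ast\'erisque 381 (2016); arXiv:1009.1900.

\bibitem[BRS]{BRS} L. Barbieri-Viale, A. Rosenschon and M. Saito, \emph{Deligne's conjecture on 1-motives}, Ann. of Math. 158 (2003), 593--633.

\bibitem[BS]{BS} L. Barbieri-Viale and V. Srinivas, \emph{Albanese and Picard 1-motives}, M\'em. Soc. Math. Fr. 87 (2001); arXiv:math/9906165.

\bibitem[Br]{Br} S. Brochard, \emph{Duality for commutative group stacks}, arXiv:1404.0285.

\bibitem[D]{D} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974), 5--77.

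\bibitem[G]{G} A. Grothendieck, \emph{Technique de descente et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique VI. Les sch\'emas de Picard: propri\'et\'es g\'en\'erales}, S\'eminaire Bourbaki (1961/62), expos\'e 236.

\bibitem[Mi]{Mi} J. S. Milne, \emph{Abelian varieties}, in Arithmetic Geometry (G. Cornell and J. Silverman, eds.), Springer, 1986, 103--150.

\bibitem[O]{O} F. Oort, \emph{Commutative group schemes}, Lecture Notes in Math. 15, Springer, 1966.

\bibitem[R]{R} N. Ramachandran, \emph{Duality of Albanese and Picard 1-motives}, $K$-Theory 22 (2001), 271--301; arXiv:math/9804042. Numbering refers to the revised arXiv version.

\bibitem[Ru]{Ru} H. Russell, \emph{Albanese varieties with modulus over a perfect field}, Algebra Number Theory 7 (2013), 853--892.

\bibitem[S1]{S1} J.-P. Serre, \emph{Morphismes universels et vari\'et\'e d'Albanese}, S\'eminaire Chevalley (1958/59), expos\'e 10.

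\bibitem[S2]{S2} J.-P. Serre, \emph{Morphismes universels et diff\'erentielles de troisi\`eme esp\`ece}, S\'eminaire Chevalley (1958/59), expos\'e 11.

\end{thebibliography}

\end{document}
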